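\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{booktabs,tabularx}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\title{\Large Why Optimal Public Information Skips Communication Regimes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal commissions a public study that shifts her expected conflict with an
expert, and then takes the expert's advice by cheap talk. Jain and Roy (2026) give
conditions under which the unique optimal study induces either $n$ or $m$ messages,
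never a number in between, and strictly beats both silence and full revelation. I give
a simpler proof of their theorem, with the same hypotheses and conclusions. The original
proof excludes an intermediate regime by computing and factoring its least gap from a
tangent line. I replace that calculation by one observation: if the conflict times the
squared number of messages is held fixed, the principal's value is strictly convex in
the conflict. Any line above the two outer branches of her value therefore lies strictly
above every branch between them.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A published forecast can alter the advice that follows it. Take a port authority that
must decide the size of a new terminal. Its chief engineer alone knows the condition of
the site, and she favours a larger terminal than the authority does, the more so when
heavy traffic is expected. A public traffic study helps the authority plan. It also sets
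the disagreement under which the engineer speaks, and so the number of distinctions she
can credibly draw.

The main theorem of \citet[Theorem~4.4]{JainRoy2026} shows that the best study in such a
situation can have a striking form. It has two reports, and neither is conclusive. After
one the expert uses $n$ messages and after the other $m<n$. Every intermediate number is
available to the principal, yet she uses none of them. This note gives a short
explanation.

\paragraph{What has to be shown.} Let $W_k(\mu)$ be the principal's value when the
expected conflict is $\mu$ and the expert uses $k$ messages. Each branch $W_k$ is a
parabola, and the candidate study comes from a common tangent to $W_n$ and $W_m$. The
substance of the theorem is that no branch with $m<k<n$ reaches this line. Jain and Roy
minimize the gap over $\mu$ and read its sign from the factorization of a rational
function of four parameters.

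\paragraph{The idea.} I move the conflict and the number of messages together, keeping
$k^2\mu$ fixed. Along such a path the value is a strictly \emph{convex} function of the
conflict. Every point of an intermediate branch lies on one of these paths, between a
point of $W_n$ and a point of $W_m$. A line that clears the two ends clears the middle.
This argument never looks at the coefficients of the line.

\subsection{Related literature}

Table~\ref{tab:literature} shows where each ingredient comes from.

\begin{table}[ht]
\centering
\caption{What is borrowed and what is changed}
\label{tab:literature}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}YYY@{}}
\toprule
Ingredient & Earlier treatment & This note\\
\midrule
Advice at a known bias & \citet{CrawfordSobel1982} & Quoted\\
Optimality from a supporting line & \citet{KamenicaGentzkow2011} & Same argument\\
The line and its two contacts & Jain and Roy: match slopes and intercepts
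 & Same line; complete one square\\
Excluding the middle regimes & Jain and Roy: minimize the gap and factor it
 & Convexity with $k^2\mu$ fixed\\
\bottomrule
\end{tabularx}
\end{table}

\emph{Public information before cheap talk.} The model, the theorem and the supporting
line are those of \citet{JainRoy2026}. I keep their notation but assume none of their
results. \citet{KishishitaTsujita2026} study essentially the same game as a model of
employee feedback. They find that silence is optimal on at most two intervals of priors,
and that for intermediate priors both reports can be inconclusive. I do not use their
characterization.

\emph{Mediation.} Cheap talk with $k$ messages attains the value of optimal mediation at
the bias $1/(2k^2)$; see \citet{BlumeBoardKawamura2007} and \citet{GoltsmanEtAl2009}.
\citet[Lemma~3.1 and Proposition~4.2]{JainRoy2026} use the convexity of the mediation
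value through these points to show that silence can be improved upon. That is the closest
antecedent of my argument, since their curve is the path $k^2\mu=1/2$. The step taken
here is to use all the paths $k^2\mu=r$.

\emph{Convex analysis.} The substitution works because $\mu^2/v$ is homogeneous of degree
one in $(\mu,v)$, here with $v=1/k^2$. This is a familiar property of perspective
functions \citep[Section~3.2.6]{BoydVandenberghe2004}.

\paragraph{Roadmap.} Sections~\ref{sec:model} and~\ref{sec:communication} recall the game
and derive the principal's objective. Section~\ref{sec:main} proves the theorem, and
Section~\ref{sec:conclusion} compares the proof with the original.

\section{Model}\label{sec:model}

\subsection{States and payoffs}

An expert privately observes $\theta\sim U[0,1]$. Neither she nor the principal observes
a second state $s$, which is independent of $\theta$. The principal takes an action
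$a\in\mathbb R$, and the two receive
\[
u_P=-(a-\theta-w_Ps)^2,\qquad u_E=-(a-\theta-w_Es)^2,\qquad w_E>w_P\geq0.
\]
The \emph{conflict} $B\equiv(w_E-w_P)s$ takes two values $0<L<H$ and has mean
$\mu_0\in(L,H)$. Put
\[
c\equiv\left(\frac{w_P}{w_E-w_P}\right)^2,\qquad t\equiv1+3c\geq1.
\]

\subsection{Studies}

The principal first commits to a \emph{study} $\pi(z\mid B)$. Both players see its report
$z$, the expert sends a costless message, and the principal acts. Write
$\mu_z\equiv\E[B\mid z]$.

Every study has $\mu_z\in[L,H]$ and $\E[\mu_z]=\mu_0$. Conversely, any distribution with
mean $\mu_0$ that puts weights $\lambda_i>0$ on finitely many points $\mu_i\in[L,H]$ is
generated, by Bayes' rule, by the study
\begin{equation}
\pi(i\mid H)=\lambda_i\frac{\mu_i-L}{\mu_0-L},\qquad
\pi(i\mid L)=\lambda_i\frac{H-\mu_i}{H-\mu_0}. \label{eq:implementation}
\end{equation}
As usual, reports that lead to the same posterior are counted as one, so a study is
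identified with its distribution of $\mu_z$.

\section{The Value of a Public Report}\label{sec:communication}

\subsection{The conversation}

Given $z$, the type $\theta$ is still uniform and independent of $s$, so the message says
nothing further about $s$. Write the action as $a=q+w_P\E[s\mid z]$. Given $(\theta,z)$,
the expected losses of the principal and the expert are
\[
(q-\theta)^2+c\Var(B\mid z)
\qquad\text{and}\qquad
(q-\theta-\mu_z)^2+w_E^2\Var(s\mid z).
\]
Play does not affect the variances. What remains is the uniform--quadratic game of
\citet[Section~4]{CrawfordSobel1982} with bias $\mu=\mu_z>0$. Their solution is the only
outside result I use: a partition equilibrium with $k\geq1$ messages exists if and only
if $2k(k-1)\mu<1$, and in it
\begin{equation}
\E\bigl[(q-\theta)^2\bigr]=\frac1{12k^2}+\frac{k^2-1}{3}\mu^2. \label{eq:CS}
\end{equation}
As in Jain and Roy's model, the finest equilibrium is played. It has $k$ messages exactly
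when $\mu$ lies in the \emph{regime}
\[
I_k\equiv[\tau_{k+1},\tau_k),\qquad\text{where }\tau_1\equiv\infty
\text{ and }\tau_k\equiv\frac1{2k(k-1)}\text{ for }k\geq2.
\]

\subsection{The objective}

Define the \emph{branches}
\begin{equation}
W_k(\mu)\equiv-\frac1{12k^2}-\frac{k^2-t}{3}\mu^2, \label{eq:branch}
\end{equation}
and let $W=W_k$ on $I_k$. Because $\E[\Var(B\mid z)]=\E[B^2]-\E[\mu_z^2]$,
equation~\eqref{eq:CS} shows that a study pays the principal $\E[W(\mu_z)]-c\,\E[B^2]$.
She therefore maximizes $\E[W(\mu_z)]$.

Below, $W_k$ denotes the polynomial \eqref{eq:branch} at every $\mu>0$, whether or not a
$k$-message equilibrium exists there.

\section{Skipping the Middle Regimes}\label{sec:main}

\subsection{Only the outer branches matter}

\begin{lemma}[Clearing the ends clears the middle]\label{lem:middle}
Let $1\leq m<k<n$. If an affine function $T$ satisfies $T\geq W_m$ and $T\geq W_n$ on
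$(0,\infty)$, then $T>W_k$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ and put $r=k^2\mu$. Substituting $j^2=r/u$ in \eqref{eq:branch} shows that,
for every $j$,
\begin{equation}
W_j(u)=P_r(u)\equiv\frac t3u^2-\left(\frac1{12r}+\frac r3\right)u
\qquad\text{at }u=\frac r{j^2}. \label{eq:path}
\end{equation}
The function $P_r-T$ is strictly convex, and by hypothesis it is nonpositive at $r/n^2$
and at $r/m^2$. So it is negative at the intermediate point $r/k^2=\mu$, where
$P_r(\mu)=W_k(\mu)$.
\end{proof}

\subsection{The main result}

\begin{theorem}[Optimal blurring; Jain and Roy, 2026, Theorem~4.4]\label{thm:main}
Let $n>m\geq2$ be integers with $t<m^2$, and set
\[
x\equiv\frac1{2mn}\sqrt{\frac{m^2-t}{n^2-t}},\qquad
y\equiv\frac1{2mn}\sqrt{\frac{n^2-t}{m^2-t}}.
\]
Assume that
\begin{equation}
\tau_{n+1}<L<x<\tau_n,\qquad \tau_{m+1}<y<H<\tau_m, \label{eq:support}
\end{equation}
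and let $\mu_0\in(x,y)$. Then there is exactly one optimal study. Its two reports induce
expected conflict $x$ with $n$ messages and expected conflict $y$ with $m$ messages, and
\begin{equation}
\Prob(\mu_z=x)=\frac{y-\mu_0}{y-x},\qquad
\Prob(\mu_z=y)=\frac{\mu_0-x}{y-x}. \label{eq:weights}
\end{equation}
None of the $n-m-1$ intermediate regimes is induced. No information and full revelation
are both strictly worse.
\end{theorem}

\begin{proof}
By definition, $4m^2n^2xy=1$ and $(n^2-t)x=(m^2-t)y$. Call the latter number $d$, and let
$T(\mu)\equiv-(txy+2d\mu)/3$. Since $\frac1{4n^2}-txy=(m^2-t)xy=dx$,
\[
3\,[T(\mu)-W_n(\mu)]=(n^2-t)\mu^2-2d\mu+dx=(n^2-t)(\mu-x)^2.
\]
Exchanging $(n,x)$ with $(m,y)$ leaves $T$ unchanged, so likewise
\[
3\,[T(\mu)-W_m(\mu)]=(m^2-t)(\mu-y)^2.
\]
As $t<m^2<n^2$, the line $T$ lies above $W_n$ and $W_m$ everywhere, and touches them only
at $x$ and $y$ respectively. By Lemma~\ref{lem:middle}, $T>W_k$ on $(0,\infty)$ for
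$m<k<n$.

By \eqref{eq:support}, $[L,H]\subset I_m\cup\dots\cup I_n$, with $x\in I_n$ and
$y\in I_m$. Thus $W\leq T$ on $[L,H]$, with equality exactly at $x$ and $y$. Every study
then satisfies
\[
\E[W(\mu_z)]\leq\E[T(\mu_z)]=T(\mu_0),
\]
with equality if and only if $\mu_z\in\{x,y\}$ almost surely. The only distribution on
$\{x,y\}$ with mean $\mu_0$ is \eqref{eq:weights}, and \eqref{eq:implementation}
generates it, so it is the unique optimum. No information and full revelation differ from
it because $L<x<\mu_0<y<H$.
\end{proof}

\begin{remark}[Other selections]
As Jain and Roy note, the finest equilibrium is needed only at $x$ and $y$. The proof
above covers this too. We have
$W_{k+1}(\mu)-W_k(\mu)=\frac{2k+1}3(\tau_{k+1}^2-\mu^2)>0$ whenever $k+1$ messages are
feasible, so coarser play at other posteriors only moves the value further below $T$.
\end{remark}

\subsection{What the proof says}

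\emph{The gain is a variance.} Replace the conflict $\mu$ on branch $k$ by a lottery with
the same mean between $\mu^-=k^2\mu/n^2$ on branch $n$ and $\mu^+=k^2\mu/m^2$ on
branch $m$. All three values lie on the parabola \eqref{eq:path}. Its linear term is
unchanged in expectation, so the value rises by $t/3$ times the variance of the lottery:
\[
\frac t3\,(\mu-\mu^-)(\mu^+-\mu)>0.
\]
The principal dislikes risk in the conflict along any one of the concave branches. She
likes it when the number of messages adjusts to keep $k^2\mu$ constant.

\emph{An example.} Jain and Roy's parameters $c=1/10$, $L=13/500$ and $H=3/20$ satisfy
\eqref{eq:support} with $n=4$, $m=2$, $x=3/112$ and $y=7/48$. A report with $\mu=1/16$
induces three messages. Split it into $9/256$ (four messages) with probability $20/27$
and $9/64$ (two messages) with probability $7/27$. Conditional on that report, the
principal gains $91/98304$.

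\emph{The lottery need not be feasible.} In the same example, $\mu=2/25$ gives
$\mu^+=9/50>H$. This does not affect the proof, because $T$ lies above the two outer
polynomials at every conflict, inside the support or not.

\section{Discussion and Conclusion}\label{sec:conclusion}

\subsection{The two proofs compared}

Both proofs use the same line and end with the same expectation. They differ at the step
that produces skipping. \citet[Lemma~4.3(ii) and Appendix~A.1]{JainRoy2026} expand
$T-W_k$, solve for its minimizer, substitute it back, and factor the result as
\[
\min_\mu\{T(\mu)-W_k(\mu)\}
=\frac{t(k^2-m^2)(n^2-k^2)}{12k^2m^2n^2(k^2-t)}.
\]
That route relies on the explicit coefficients of $T$ and on the concavity of $W_k$, and
the sign appears only after the last step. Lemma~\ref{lem:middle} needs no minimization
or factorization. It holds for any line above the outer branches, tangent or not, and it
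uses only $t>0$. The algebra left in the theorem is one completed square.

Since the lemma uses less, it also applies where the minimum has no closed form. Replace
the forecast term $c\mu^2$ in every branch by any convex function $g$ on $(0,\infty)$.
Then $tu^2/3$ in \eqref{eq:path} becomes $u^2/3+g(u)$, which is still strictly convex,
and the lemma holds with the same proof.

\subsection{Limitations}

The substitution depends on the uniform--quadratic formula \eqref{eq:CS}, so it says
nothing about other type distributions. The note reproves the main theorem of Jain and
Roy and does not revisit their results on delegation or zero conflict. The comparison
above is with their proof, the only earlier proof of Theorem~\ref{thm:main} that I know.
I know the related characterization of \citet{KishishitaTsujita2026} from their
introduction and have not examined its proof, so I claim no priority over the methods
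used there.

\end{document}
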